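\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sch}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Zf}{Z^{\rm f}}
\newcommand{\Zc}{Z^{\rm c}}
\newcommand{\hp}{\hat p}

\begin{document}

\begin{center}
{\Large Wasserstein Means of Operators in Hilbert Spaces:\\[1mm] Nonexistence and Instability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Positive definite matrices $A_1,\dots,A_n$ with weights $w_1,\dots,w_n$ have a Wasserstein mean, namely the positive definite solution of $X=\sum_i w_i(X^{1/2}A_iX^{1/2})^{1/2}$. Hwang and Kim asked whether this equation also defines a mean of positive invertible operators on a Hilbert space. In the first part of the paper we show that it does not. For every $n$ larger than an absolute constant, and for arbitrary positive weights, there are $n$ positive invertible operators on a separable Hilbert space for which the equation has \emph{no} positive invertible solution. The second part concerns perturbations. Solvability survives every Hilbert--Schmidt perturbation, but it can be destroyed by an arbitrarily small perturbation in a larger Schatten class. Consequently, the set of tuples that have a Wasserstein mean is neither open nor closed.
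\end{abstract}

\section{Introduction}

\subsection{Knott--Smith and Agueh--Carlier}

Let $A_1,\dots,A_n$ be positive definite matrices, and let $w_1,\dots,w_n$ be positive weights with sum one. The equation
\begin{equation}\label{mean}
X=\sum_{i=1}^n w_i\big(X^{1/2}A_iX^{1/2}\big)^{1/2}
\end{equation}
goes back to the work of Knott and Smith (1994) and of R\"uschendorf and Uckelmann (2002) on optimal couplings of several Gaussian vectors. Agueh and Carlier (2011) proved that it has exactly one positive definite solution $X$, and that $N(0,X)$ is the Wasserstein barycenter of the laws $N(0,A_i)$. This solution is called the \emph{Wasserstein mean} of $A_1,\dots,A_n$. See \'Alvarez-Esteban et al.\ (2016) for its computation and Bhatia, Jain and Lim (2019) for a matrix-analytic account.

Existence, for matrices, rests on compactness: one either applies Brouwer's theorem or minimizes a convex function defined by a trace. Equation \eqref{mean} itself, however, involves no trace.

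\subsection{Wasserstein means in Hilbert spaces}

Denote by $\PP$ the cone of bounded, positive, invertible operators on a separable infinite-dimensional Hilbert space $\HH$. For $A_1,\dots,A_n\in\PP$, we call any solution $X\in\PP$ of \eqref{mean} a Wasserstein mean. Hwang and Kim (2019) solved the equation for $n=2$ and stated the general case as an open question: \emph{does \eqref{mean} have a unique solution in $\PP$ for all $A_1,\dots,A_n\in\PP$?} For the Karcher mean, the other least-squares mean in common use, the analogous question has a positive answer (Lawson and Lim, 2014).

Theorem~\ref{main} below answers the question in the negative, already at the level of existence. There is an absolute constant $n_0$ such that, for each $n\ge n_0$ and each choice of weights, some $n$-tuple in $\PP$ has no Wasserstein mean. Our $n_0$ is large, and we do not decide the cases $3\le n<n_0$.

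Earlier positive results use a trace in an essential way. Masarotto, Panaretos and Zemel (2019) studied barycenters of trace-class covariance operators. Zemel (2023) showed that such a barycenter need not be injective, a phenomenon caused by eigenvalues tending to zero and therefore different from ours. The closest work is that of Kim, Mer and P\'alfia (2026). They obtain existence and uniqueness for extended trace-class operators, pass to the Hilbert--Schmidt setting, and announce an extension to the whole cone $\PP$. Our theorem does not conflict with results in the first two settings, but it is incompatible with unrestricted existence on $\PP$.\footnote{We have not examined their argument for the general case, and nothing below depends on that paper.}

Here is an outline of the construction. The linearization of \eqref{mean} is always positive definite on Hilbert--Schmidt operators, but it can behave very differently in operator norm. The model is the map
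\[
Y\longmapsto c\sum_{j=1}^d V_j^*YW_j^*,
\]
where $V_1,\dots,V_d$ and $W_1,\dots,W_d$ are isometries with orthogonal ranges, as in Cuntz (1977). Its norm on Hilbert--Schmidt operators is $c$, while its norm on bounded operators is $c\sqrt d$. This is the familiar gap between row and column norms (see Pisier, 2003). We build such a map into the equation, with $c$ small and $c\sqrt d=4$, and add a compact source term.

The main obstacle is that \emph{all} solutions must be excluded, including those far from the point of linearization. We overcome it with an exact identity (Lemma~\ref{coef}) which turns the nonlinear equation into a linear one. The unknown solution enters the coefficients of that linear equation only through multiplication on the left. This yields a positive operator $G$, built from the deviation of the solution from the identity, that satisfies a linear recursion. Since the source is amplified, $G$ is bounded below on an infinite-dimensional subspace. That lower bound in turn stops the amplification and forces $G$ to be compact, a contradiction. The escape of mass at work here is reminiscent of Kakutani's (1943) fixed-point-free map of the Hilbert ball.

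\subsection{Stability of solvability}

Section~\ref{sec:stab} asks which perturbations preserve the existence of a mean. Theorem~\ref{stab} shows that Hilbert--Schmidt perturbations of any size do so, whatever the unperturbed tuple. In contrast, our counterexamples lie arbitrarily close, in a Schatten norm with finite exponent, to a tuple that has a mean. We also record that the Wasserstein means of finite-dimensional compressions need not have any strongly convergent subsequence.

\section{Nonexistence of Wasserstein means in Hilbert spaces}

\subsection{Preliminaries: definitions and notation}

We write $\Sch_q$ for the Schatten classes, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\Pi^\perp=I-\Pi$ for an orthogonal projection $\Pi$. Scalars are identified with multiples of $I$.

\subsubsection{Some facts about the Riccati equation}

For $a,X\in\PP$, the operator
\[
T(a,X):=X^{-1/2}\big(X^{1/2}a^2X^{1/2}\big)^{1/2}X^{-1/2}
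\]
is the only positive solution of $TXT=a^2$. In particular, $T(a,I)=a$ and $T(sa,X)=sT(a,X)$ for $s>0$. Equation \eqref{mean} is equivalent to $\sum_iw_iT(A_i^{1/2},X)=I$.

\begin{Lemma}\label{reduce}
Let $a_1,\dots,a_n,Q\in\PP$ and put $A_i:=w_i^{-2}Q^{-1/2}a_i^2Q^{-1/2}$. Then $(A_1,\dots,A_n)$ has a Wasserstein mean if and only if $\sum_iT(a_i,X)=Q$ for some $X\in\PP$.
\end{Lemma}

\begin{proof}
By uniqueness in the Riccati equation,
$T(a_i,Q^{-1/2}XQ^{-1/2})=w_iQ^{1/2}T(A_i^{1/2},X)Q^{1/2}$. Sum over $i$.
\end{proof}

Now let $a=\lambda\Pi+\varepsilon\Pi^\perp$ with $0<\varepsilon<\lambda$. For $X\in\PP$, put $T=T(a,X)$, $Z=X-I$, and
\[
C:=(T^{-1}+X/\lambda)^{-1},\qquad C':=(T^{-1}+X/\varepsilon)^{-1}.
\]
Then $0\le C\le\lambda X^{-1}$ and $0\le C'\le\varepsilon X^{-1}$. At $X=I$ these operators take the values
\begin{equation}\label{C0}
\bar C=\tfrac\lambda2\Pi+\varepsilon_\lambda\Pi^\perp,\qquad
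\bar C'=\varepsilon_\lambda\Pi+\tfrac\varepsilon2\Pi^\perp,\qquad\text{where }\varepsilon_\lambda:=\frac{\lambda\varepsilon}{\lambda+\varepsilon}.
\end{equation}

\begin{Lemma}\label{coef}
We have
\begin{equation}\label{exact}
a-T=CZ\Pi+C'Z\Pi^\perp .
\end{equation}
Moreover, there are a constant $K$, depending only on upper bounds for $\|X\|$ and $\|X^{-1}\|$, and an operator $F$ with $\|F\|\le K\lambda$, such that, for all $\zeta\in\HH$,
\begin{equation}\label{local}
\big\|(C-\bar C)\zeta+\Pi F\Pi Z\Pi\zeta\big\|+\big\|(C'-\bar C')\zeta\big\|
\le K\varepsilon\big(\|Z\Pi\zeta\|+\|Z\Pi^\perp\zeta\|\big).
\end{equation}
\end{Lemma}

\begin{proof}
Write $C_\lambda=C$ and $C_\varepsilon=C'$. Let $\mu,\nu\in\{\lambda,\varepsilon\}$ and $a\zeta=\mu\zeta$. From $TXT\zeta=\mu^2\zeta$ we get $(TX+\mu)(a-T)\zeta=\mu TZ\zeta$, that is, $(a-T)\zeta=C_\mu Z\zeta$. This proves \eqref{exact}. It also gives $(T^{-1}-a^{-1})\zeta=\mu^{-1}T^{-1}C_\mu Z\zeta$, so that, by the resolvent identity,
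\[
(C_\nu-\bar C_\nu)\zeta=-\frac{\mu\nu}{\mu+\nu}\Big(\frac{C_\nu T^{-1}C_\mu}{\mu}+\frac{C_\nu}{\nu}\Big)Z\zeta .
\]
Since $C_\nu T^{-1}=I-C_\nu X/\nu$, the operator in parentheses has norm at most $K$. If $\mu$ or $\nu$ equals $\varepsilon$, the right-hand side therefore has norm at most $K\varepsilon\|Z\zeta\|$. In particular, $\|C\Pi^\perp\|\le K\varepsilon$.

If $\mu=\nu=\lambda$, the right-hand side is $-FZ\zeta$, where $F:=C-CXC/(2\lambda)$. This operator is self-adjoint, with $\|F\|\le K\lambda$ and $\|F\Pi^\perp\|\le K\varepsilon$. Hence $\|F-\Pi F\Pi\|\le K\varepsilon$, and \eqref{local} follows by splitting a general $\zeta$ as $\Pi\zeta+\Pi^\perp\zeta$.
\end{proof}

\subsubsection{Operators on a forest}\label{sec:forest}

The construction has three parameters, chosen in this order: a large integer $d$, a small angle $\theta>0$, and a large number $L$. Set
\[
c:=\frac4{\sqrt d},\qquad \Lambda:=\frac{c}{\sin^2\theta\cos^2\theta},\qquad \varepsilon:=L^{-4}.
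\]

Let $\mathbb T$ be the infinite tree in which every vertex $v$ has one parent and $d$ children $v1,\dots,vd$. Let $|v|$ be the distance from $v$ to a fixed vertex. Let $\mathbb F$ be the tree of finite words $\alpha$ in the letters $1,\dots,d$. Its root is the empty word $\emptyset$, the children of $\alpha$ are $\alpha1,\dots,\alpha d$, and $|\alpha|$ is the length of $\alpha$. In both trees, the \emph{color} of a vertex $x$ is $\col x:=|x|\bmod 2$.

For each $v\in\mathbb T$ of color $1$, let $\mathbb F_v$ be a copy of the finite tree $\{\alpha:|\alpha|\le D(v)\}$. The depths $D(v)\ge1$ are chosen so that
\begin{equation}\label{depth}
\sum_v\varrho^{2D(v)}\le\frac{\theta^2}{64},\qquad\text{where }\varrho:=1-\frac1{4\cdot10^4L}.
\end{equation}
Our Hilbert space is
\[
\HH=\EE\oplus\FF,\qquad \EE:=\ell^2(\mathbb T),\qquad \FF:=\bigoplus_v\ell^2(\mathbb F_v),
\]
with basis vectors $e_v$ and $e_{v,\alpha}$. Sorting the basis by color splits $\HH$ into four \emph{blocks} $\EE_0,\EE_1,\FF_0,\FF_1$.

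The map $e_x\mapsto e_{xj}$ defines an isometry $V_j$ of $\EE$, and a partial isometry $W_j$ of $\FF$ that vanishes on the leaves. The $W_j$ have orthogonal ranges, and
\[
V_i^*V_j=0\quad(i\ne j),\qquad \sum_jV_jV_j^*=I_{\EE}.
\]
For $\pi\in\{0,1\}$, let $U_{\pi,j}$ agree with $V_j\oplus W_j$ on vectors of color $\pi$ and vanish on those of color $1-\pi$.

We use $n_0:=4d+5$ operators $a_i=\lambda_i\Pi_i+\varepsilon\Pi_i^\perp$, of three kinds.
\begin{enumerate}[(i)]
\item One is $a_0=I$, with $\Pi_0=I$ and $\lambda_0=1$.
\item Four are \emph{clamps}. They have $\lambda_i=L$, and their $\Pi_i$ project onto $\EE_0\oplus\EE_1$, $\FF_0\oplus\FF_1$, $\EE_0\oplus\FF_0$ and $\EE_1\oplus\FF_1$.
\item The remaining $4d$ are \emph{edge terms}, indexed by a color $\pi$, a letter $j$ and a sign. They have $\lambda_i=\Lambda$ and, with $U=U_{\pi,j}$,
\begin{equation}\label{edge}
\Pi_i=\cos^2\theta\,U^*U+\sin^2\theta\,UU^*\pm\sin\theta\cos\theta\,(U+U^*).
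\end{equation}
This is the projection onto the closed span of the vectors $\cos\theta\,e_x\pm\sin\theta\,e_{xj}$, where $x$ has color $\pi$ and is not a leaf.
\end{enumerate}

Each block lies in exactly two clamps. The only pairs of blocks that share no clamp are $\{\EE_0,\FF_1\}$ and $\{\EE_1,\FF_0\}$. The \emph{free part} $A^{\rm f}$ of an operator $A$ consists of the four entries of its $4\times4$ block matrix that correspond to these pairs. Its \emph{clamped part} is $A^{\rm c}:=A-A^{\rm f}$. Note that $\|A^{\rm f}\|\le\|A\|$ and $a_i^{\rm f}=0$.

Finally, put $b_v:=(3/4)^{|v|}$. Let $B$ be the self-adjoint operator with $Be_v=b_ve_{v,\emptyset}$ and $Be_{v,\emptyset}=b_ve_v$ for $v$ of color $1$, vanishing on all other basis vectors. Then $B=B^{\rm f}$ and $\|B\|\le1$. For $|t|\le1/2$, set
\[
Q_t:=\sum_ia_i-tB\in\PP .
\]

\paragraph{Constants.}
From now on, $K$ denotes absolute constants, $K_d$ constants depending only on $d$, and $K_\theta$ constants depending only on $d$ and $\theta$. The letter $\delta$ denotes nonnegative quantities bounded by $K_d\theta$. All of these may change from line to line, and $O(s)$ is a scalar, vector or operator of norm at most $s$. We take $d$ large compared with the finitely many $K$ that occur. We then take $\theta$ so small that every $\delta$ is as small as required in terms of $d$. Lastly, we take $L$ so large that $K_\theta L^{-1/4}\le\theta$ for every $K_\theta$ that occurs.

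\subsection{Tuples without a Wasserstein mean}

\subsubsection{Nonexistence}

\begin{Theorem}\label{main}
There is an integer $n_0$ with the following property. For every $n\ge n_0$ and all positive weights $w_1,\dots,w_n$ with sum one, there exist $A_1,\dots,A_n\in\PP$ for which \eqref{mean} has no solution $X\in\PP$.
\end{Theorem}

We shall prove that, for $0<|t|\le1/2$, the equation
\begin{equation}\label{eq}
\sum_iT(a_i,X)=Q_t
\end{equation}
has no solution in $\PP$. The argument is by contradiction. It is completed in Section~\ref{sec:proof}, after five lemmas on a hypothetical solution.

\subsubsection{Five lemmas}

Throughout, $X\in\PP$ solves \eqref{eq} for some $0<|t|\le1/2$. We write $T_i=T(a_i,X)$ and $Z=X-I$, and we let $C_i,C_i'$ be the coefficients of Lemma~\ref{coef} for $a_i$. By \eqref{exact},
\begin{equation}\label{linear}
\sum_i\big(C_iZ\Pi_i+C_i'Z\Pi_i^\perp\big)=tB .
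\end{equation}

\begin{Lemma}\label{apriori}
We have $\|\Zc\|\le K_\theta L^{-1/2}$, $\|\Zf\|\le1$, and $1/1400\le X\le2.1$.
\end{Lemma}

\begin{proof}
\emph{Step 1: crude bounds.}
We have $\|Q_t-2L\|\le K_\theta$ and $\|X^{1/2}T_i\|=\|a_i\|$. Therefore
\[
(2L-K_\theta)\|X\|^{1/2}\le\|X^{1/2}Q_t\|\le4L+K_\theta,
\]
so $\|X\|\le5$. Also $X^{-1/2}=T_0\le Q_t\le3L$.

Let $X_i$ be the compression of $X$ to the range of $\Pi_i$, and put $T_i':=\lambda_iX_i^{-1/2}\oplus0$. Then $T_i'XT_i'=\lambda_i^2\Pi_i$. Apply the inequality $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$ for positive operators (Bhatia, 1997, Theorem X.1.1) to $X^{1/2}a_i^2X^{1/2}$ and $\lambda_i^2X^{1/2}\Pi_iX^{1/2}$. This gives
\begin{equation}\label{TT}
\|T_i-T_i'\|\le\|X^{-1}\|\,\|X\|^{1/2}\varepsilon\le1/L .
\end{equation}

\emph{Step 2: the clamped part.}
Fix a block $\BB$. We write $A_\BB$ for the compression of $A$ to $\BB$, and $\sum'$ for the sum over the two clamps containing $\BB$. Multiply \eqref{eq} on the left by $X$ and compress to $\BB$. Terms that are not clamps satisfy $\|XT_i\|\le K_\theta$. Hence \eqref{TT} and the inequality $\sqrt x\le(1+x)/2$ give
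\[
2X_\BB={\sum}'(X_i^{1/2})_\BB+O(K_\theta/L)\le1+X_\BB+K_\theta/L .
\]
Thus $X_\BB\le1+K_\theta/L$.

Next, compress \eqref{eq} itself to $\BB$ and discard the edge terms, which are positive:
\[
{\sum}'(X_i^{-1/2})_\BB+L^{-1}(X^{-1/2})_\BB\le2+K_\theta/L .
\]
For $x>0$ we have $x^{-1/2}\ge\frac12(3-x)+\frac12(1-\sqrt x)^2$. Together with the bound on $X_\BB$, this yields
\[
\tfrac12{\sum}'\big((1-X_i^{1/2})^2\big)_\BB+L^{-1}(X^{-1/2})_\BB\le K_\theta/L .
\]
The norm of a positive block matrix is at most the sum of the norms of its diagonal entries. So $\|X^{-1}\|\le K_\theta$, and $\|X_i-1\|\le K_\theta L^{-1/2}$ for every clamp. This proves the bound on $\Zc$.

It follows that $I+\Zf\ge1/K_\theta$. We have $\Zf=Y+Y^*$ with $Y:\FF\to\EE$, so the spectrum of $\Zf$ is symmetric. Hence $\|\Zf\|=\|Y\|<1$ and $X\le2.1$.

\emph{Step 3: an absolute lower bound.}
Let $\Pi_i$ be an edge projection of color $\pi$. Its restriction to vectors of color $1-\pi$ has norm at most $\theta$, and free entries join blocks of opposite colors. Consequently $\|\Pi_iZ\Pi_i\|\le3\theta$, and $\|(\Pi_iA\Pi_i)^{\rm f}\|\le\theta\|A\|$ for every $A$. Expand $X_i^{-1/2}$ to first order, with a remainder of norm at most $K\theta^2$. Since $\Lambda\theta^2\le K$, we obtain
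\[
T_i^{\rm f}=-\tfrac\Lambda2(\Pi_i\Zf\Pi_i)^{\rm f}+O(\delta).
\]
By \eqref{edge}, the sum of $\frac\Lambda2\Pi_i\Zf\Pi_i$ over all edge terms is a self-adjoint operator that exchanges $\EE$ and $\FF$. Its component from $\FF$ to $\EE$ is
\[
c\Big(Y(J_1+J_2)+\sum_jV_jYW_j+\sum_jV_j^*YW_j^*\Big),
\]
where $J_1$ and $J_2$ project onto the non-roots and the non-leaves, respectively. By orthogonality of ranges, its norm is at most $c(2+2\sqrt d)\le16$.

For a clamp, $(T_i')^{\rm f}=0$. Taking free parts in \eqref{eq} therefore gives $\|(X^{-1/2})^{\rm f}\|\le17$. Both $X$ and $I+\Zf$ are bounded below by $1/K_\theta$, and they differ by $O(K_\theta L^{-1/2})$. Hence $\|((I+\Zf)^{-1/2})^{\rm f}\|\le18$.

Even powers of $\Zf$ are block diagonal, and odd powers are free. The last norm thus equals
\[
\tfrac12\big((1-\|Y\|)^{-1/2}-(1+\|Y\|)^{-1/2}\big).
\]
So $1-\|Y\|\ge37^{-2}$, and $X\ge1/1400$.
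\end{proof}

From here on, the constant in Lemma~\ref{coef} is absolute.

We next regard \eqref{linear} as a linear system for the columns $Ze_{v,\alpha}$. Let $P_\pi$ be the projection of $\HH$ onto $\EE_{1-\pi}$, and put $N_\pi:=P_\pi+L^{-1/4}P_\pi^\perp$. The definition of $\Pi_i$ on $\ell^2(\mathbb F_v)$ also makes sense on the infinite tree $\mathbb F$. Denote its real matrix entries by $\Pi_i(\beta,\alpha)$. Let $\LL$ be the operator on $\ell^2(\mathbb F;\HH)$ with entries
\begin{equation}\label{defL}
\LL_{\beta\alpha}:=N_{\col\beta}\sum_i\big(\Pi_i(\beta,\alpha)C_i+\Pi_i^\perp(\beta,\alpha)C_i'\big)N_{\col\alpha}.
\end{equation}
Define $\LL^v$ on $\ell^2(\mathbb F_v;\HH)$ by the same formula, using the projections of the finite tree. By \eqref{linear}, the vector $z^v_\alpha:=N_{\col\alpha}^{-1}Ze_{v,\alpha}$ satisfies
\begin{equation}\label{columns}
\LL^vz^v=s^v,\qquad\text{where }s^v_\emptyset:=tb_ve_v\text{ and }s^v_\alpha:=0\text{ for }\alpha\ne\emptyset .
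\end{equation}
The only nonzero entries of $\LL$ are
\[
\Delta_\emptyset:=\LL_{\emptyset\emptyset},\qquad
\Delta_{\pi,j}:=\LL_{\alpha j,\alpha j},\qquad
M_{\pi,j}:=\LL_{\alpha j,\alpha},\qquad
M_{\pi,j}^*=\LL_{\alpha,\alpha j},
\]
where $\pi=\col\alpha$. They depend on $\alpha$ only through $\pi$.

Call $\xi$ \emph{homogeneous} if it belongs to $\EE_0$ or to $\EE_1$. For such $\xi$, set
\[
p(\xi):=\|\Zf\xi\|+L^{1/4}\|\Zc\xi\|,\qquad
\hp(\xi):=p(\xi)+\sum_j\big(p(V_j\xi)+p(V_j^*\xi)+p(V_jV_j^*\xi)\big).
\]
Then $\|Z\xi\|\le p(\xi)\le2\|\xi\|$. The next lemma bounds the deviation of $\LL$ from its value at $X=I$ in terms of these seminorms.

\begin{Lemma}\label{system}
\begin{enumerate}[(i)]
\item Both $\LL$ and $\LL^v$ are bounded above by $10^4L$, and below by the diagonal operator with entries $\frac14(P_{\col\alpha}+L^{1/2}P_{\col\alpha}^\perp)$.
\item There are real numbers $c'=c+O(\delta)$, $\sigma=\frac12+2c+O(\delta)$ and $\sigma_\emptyset=\frac12+c+O(\delta)$ such that, for $\xi\in\EE_\pi$, $\eta\in\EE_{1-\pi}$ and $\zeta\in\EE_1$,
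\begin{align*}
\|(\Delta_{\pi,j}-\sigma)\xi\|&\le Kp(\xi)+\delta\hp(\xi),&
\|M_{\pi,j}^*\xi-c'V_j\xi\|&\le\delta\hp(\xi),\\
\|(\Delta_\emptyset-\sigma_\emptyset)\zeta\|&\le Kp(\zeta)+\delta\hp(\zeta),&
\|M_{\pi,j}\eta-c'V_j^*\eta\|&\le\delta\hp(\eta).
\end{align*}
Moreover, $\|M_{\pi,j}-cV_j^*P_\pi\|\le\delta$.
\item For homogeneous $\xi$, $p(\xi)\le\|\Zf\xi\|+\delta\hp(\xi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a clamp, \eqref{local} and the bound $\|\Pi_iZ\Pi_i\|\le K_\theta L^{-1/2}$ give
\begin{equation}\label{clamp}
C_i\ge\tfrac L4\Pi_i-K\varepsilon,\qquad\|C_i\Pi_i^\perp\|\le K\varepsilon .
\end{equation}

(i) Before conjugation by the $N$'s, the operator \eqref{defL} is a sum of tensor products of positive operators. The $i$th pair of summands has norm at most $1400\lambda_i$, which gives the upper bound. For the lower bound, keep only $C_0=(X^{1/2}+X)^{-1}\ge0.28$ and, at each $\alpha$, the two clamps containing $\FF_{\col\alpha}$. The sum of their projections dominates $P_{\col\alpha}^\perp$, so \eqref{clamp} concludes.

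(ii) Define $\bar\LL$ by \eqref{defL} with $\bar C_i,\bar C_i'$ in place of $C_i,C_i'$. We first compute $\bar\LL$. By \eqref{C0}, $\bar C_i$ and $\bar C_i'$ are linear combinations of $\Pi_i$ and $I$. The two signs in \eqref{edge} give equal entries $\Pi_i(\alpha,\alpha)$, and opposite entries $\Pi_i(\alpha j,\alpha)=\pm\sin\theta\cos\theta$. Summing over the signs, we get, for $\col\alpha=\pi$,
\[
\bar\LL_{\alpha j,\alpha}=c'N_{1-\pi}(U_{\pi,j}+U_{\pi,j}^*)N_\pi,\qquad
c':=(\Lambda-4\varepsilon_\Lambda+\varepsilon)\sin^2\theta\cos^2\theta .
\]
This operator maps $\eta$ to $c'V_j^*\eta$, and its adjoint maps $\xi$ to $c'V_j\xi$.

On the diagonal, the terms $U+U^*$ cancel. Let $\col\alpha=1-\pi$ and $\xi\in\EE_\pi$. The contributions to $\bar\LL_{\alpha\alpha}\xi$ are as follows.
\begin{itemize}
\item The term $a_0$ contributes $\frac12\xi$, and each clamp contributes $\varepsilon_L\xi$.
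\item Edge terms of color $1-\pi$ have $\Pi_i(\alpha,\alpha)=\cos^2\theta$. Summed over the signs, their projections act on $\xi$ as $2\sin^2\theta\,V_jV_j^*$. As $\sum_jV_jV_j^*=I$, their total contribution is a scalar multiple $(c+O(\delta))\xi$.
\item Edge terms of color $\pi$ have $\Pi_i(\alpha,\alpha)=\sin^2\theta$ if $j$ is the last letter of $\alpha$, and $0$ otherwise. Summed over the signs, their projections act on $\xi$ as $2\cos^2\theta$. They contribute a scalar multiple of $\xi$, the scalar being $c+O(\delta)$ if $\alpha\ne\emptyset$ and $O(\delta)$ if $\alpha=\emptyset$.
\end{itemize}
These scalars depend only on whether $\alpha=\emptyset$. They define $\sigma$ and $\sigma_\emptyset$.

It remains to estimate $(\LL-\bar\LL)_{\beta\alpha}\xi$ for $\xi\in\EE_{1-\col\alpha}$, which we do with \eqref{local}. The term $a_0$ contributes at most $Kp(\xi)$, and only for $\beta=\alpha$. No clamp contains both $\xi$ and $\FF_{\col\alpha}$, so the clamps contribute at most $K\varepsilon p(\xi)$.

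Consider an edge term of color $\pi$ and letter $j$. Set $\omega(\pi)=1$ and $\omega(1-\pi)=\theta$. We have
\[
\Pi_i\xi=\begin{cases}
\cos^2\theta\,\xi\pm\sin\theta\cos\theta\,V_j\xi&\text{if }\xi\in\EE_\pi,\\
\sin^2\theta\,V_jV_j^*\xi\pm\sin\theta\cos\theta\,V_j^*\xi&\text{if }\xi\in\EE_{1-\pi}.
\end{cases}
\]
In particular, $\|Z\Pi_i\xi\|+\|Z\Pi_i^\perp\xi\|\le K\hp(\xi)$. For $\xi'\in\EE_\pi$, the vector $\Zf\xi'$ has color $1-\pi$, so $\|\Pi_iZ\xi'\|\le\theta p(\xi')$. Hence
\[
\|\Pi_iZ\Pi_i\xi\|\le K\theta\,\omega(1-\col\alpha)\,\hp(\xi).
\]
Furthermore,
\[
|\Pi_i(\beta,\alpha)|\le\omega(\col\alpha)\,\omega(\col\beta),\qquad
\|N_{\col\beta}\Pi_i\|\le2\,\omega(1-\col\beta).
\]
Since $\omega(0)\omega(1)=\theta$, the edge term contributes at most $K(\Lambda\theta^3+\varepsilon)\hp(\xi)\le K\theta\hp(\xi)$. Summing over $i$ proves the four estimates.

The last claim follows from the estimate for $M_{\pi,j}\eta$ and from $\|M_{\pi,j}P_\pi^\perp\|\le K_\theta L^{-1/4}$.

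(iii) Apply \eqref{linear} to $\xi$ and take the inner product with $\Zc\xi$, which is orthogonal to $B\xi$. The projections of the two clamps containing $\xi$ annihilate $\Zf\xi$, and their ranges together contain $\Zc\xi$. By \eqref{clamp}, these clamps contribute at least
\[
\tfrac L4\|\Zc\xi\|^2-K\varepsilon p(\xi)\|\Zc\xi\|
\]
to the real part. All other terms are bounded in modulus by $K_\theta\hp(\xi)\|\Zc\xi\|$. Thus $L^{1/4}\|\Zc\xi\|\le K_\theta L^{-3/4}\hp(\xi)$.
\end{proof}

We now use the Schur complement recursion for the inverse of an operator on a tree, familiar from Abou-Chacra, Thouless and Anderson (1973). Let $\Gamma_\emptyset:=(\LL^{-1})_{\emptyset\emptyset}$. For $\col\alpha=\pi$, compress $\LL$ to the subtree rooted at $\alpha j$, and let $\Gamma_{\pi,j}$ be the root entry of the inverse of that compression. Put
\[
\Phi_{\pi,j}:=-\Gamma_{\pi,j}M_{\pi,j}.
\]
Then
\begin{equation}\label{schur}
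\Gamma_{\pi,j}^{-1}=\Delta_{\pi,j}+\sum_{l=1}^d\Phi_{1-\pi,l}^*M_{1-\pi,l},\qquad
\Gamma_\emptyset^{-1}=\Delta_\emptyset+\sum_{l=1}^d\Phi_{0,l}^*M_{0,l}.
\end{equation}
Lemma~\ref{system}(i) gives $0\le\Gamma_\emptyset\le4$ and $0\le\Gamma_{\pi,j}\le4(P_{1-\pi}+L^{-1/2}P_{1-\pi}^\perp)$. Lemma~\ref{system}(ii) gives $\|M_{\pi,j}\|\le2c$ and $\sum_jM_{\pi,j}^*M_{\pi,j}\le3c^2$. Therefore
\begin{equation}\label{Phi}
\|\Phi_{\pi,j}\|\le8c,\qquad\|P_{1-\pi}^\perp\Phi_{\pi,j}\|\le\delta,\qquad\sum_j\Phi_{\pi,j}^*\Phi_{\pi,j}\le48c^2\le\tfrac14 .
\end{equation}

We view a pair $A=(A_0,A_1)$ of operators on $\HH$ as a block-diagonal operator on $\HH\oplus\HH$; an example is $P:=(P_0,P_1)$. Define a positive linear map $\TT$ on pairs by
\[
\TT(A)_{1-\pi}:=\sum_j\Phi_{\pi,j}A_\pi\Phi_{\pi,j}^* .
\]
By \eqref{Phi} and $c^2d=16$,
\begin{equation}\label{Tbounds}
\tr\TT(A)\le\tfrac14\tr A\quad(A\ge0),\qquad\TT(I)\le KP+\delta .
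\end{equation}
Let $b$ be the diagonal operator with $be_v=b_ve_v$ on $\EE_1$, extended by zero to the other blocks. Put $S:=(t^2\Gamma_\emptyset b^2\Gamma_\emptyset,0)$.

\begin{Lemma}\label{gram}
There is a trace-class pair $S'\ge0$ such that the series
\[
G:=\sum_{\ell\ge0}\TT^\ell(S+S')
\]
converges strongly. Its sum satisfies
\[
G\ge S+\TT(G),\qquad\|G\|\le2,\qquad\|G^{1/2}P^\perp\|\le\delta .
\]
Moreover, with $u(\xi):=\|G_{1-\pi}^{1/2}\xi\|$ for $\xi\in\EE_\pi$, we have $\|\Zf\xi\|\le2u(\xi)$.
\end{Lemma}

\begin{proof}
Let $y^v:=\LL^{-1}s^v\in\ell^2(\mathbb F;\HH)$. Restricting the equation $\LL y^v=s^v$ to subtrees shows that
\begin{equation}\label{recursion}
y^v_\emptyset=tb_v\Gamma_\emptyset e_v,\qquad y^v_{\alpha j}=\Phi_{\col\alpha,j}\,y^v_\alpha .
\end{equation}
We compare $y^v$ with the vector $z^v$ of \eqref{columns}, extended by zero, by polynomial approximation of the inverse, as in Demko, Moss and Smith (1984). We have
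\[
y^v=\frac1{10^4L}\sum_{\ell\ge0}\Big(I-\frac{\LL}{10^4L}\Big)^\ell s^v,
\]
and $z^v$ is given by the same series with $\LL^v$ in place of $\LL$. In both series, the $\ell$th summand has norm at most $\varrho^\ell$. The entries of $\LL$ and $\LL^v$ in column $\alpha$ agree for $|\alpha|<D(v)$, so the summands agree for $\ell\le D(v)$. Hence $\|y^v-z^v\|\le8\varrho^{D(v)}$.

Let $\mathbf Y_\pi$ and $\mathbf Z_\pi$ be the matrices whose columns are the vectors $y^v_\alpha$ and $z^v_\alpha$, respectively, with $\col\alpha=\pi$. Up to zero columns, $\mathbf Z_\pi$ is the restriction of $N_\pi^{-1}Z$ to $\FF_\pi$. By Lemma~\ref{apriori},
\[
\|\mathbf Z_\pi\|\le1+\delta,\qquad\|P_\pi^\perp\mathbf Z_\pi\|\le\delta,\qquad
\|\mathbf Z_\pi^*\xi\|=\|\Zf\xi\|\quad(\xi\in\EE_{1-\pi}).
\]
By \eqref{depth}, the differences $E_\pi:=\mathbf Y_\pi-\mathbf Z_\pi$ satisfy $\|E_0\|_2^2+\|E_1\|_2^2\le\theta^2$. In particular, $\mathbf Y_\pi$ is bounded, and \eqref{recursion} gives
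\[
(\mathbf Y_0\mathbf Y_0^*,\mathbf Y_1\mathbf Y_1^*)=\sum_{\ell\ge0}\TT^\ell(S).
\]
Take $S':=(E_0E_0^*,E_1E_1^*)$. By \eqref{Tbounds}, $\sum_\ell\TT^\ell(S')$ has trace at most $2\theta^2$. The assertions on $G$ follow. The last one follows from $G_\pi\ge\mathbf Y_\pi\mathbf Y_\pi^*+E_\pi E_\pi^*$.
\end{proof}

Let $g\in[1.9,2]$ solve $g(\sigma-c'^2g)=1$. Such a $g$ exists by the intermediate value theorem, since $c$ is small. For $\xi\in\EE_\pi$, define the seminorms
\[
h(\xi):=c^{-1}\max_j\|\Phi_{\pi,j}^*\xi+c'gV_j\xi\|,\qquad m(\xi):=u(\xi)+p(\xi)+h(\xi).
\]
Note that $m(\xi)\le K\|\xi\|$. The inequality $G\ge\TT(G)$ gives
\begin{equation}\label{split}
\sum_j\|G_\pi^{1/2}\Phi_{\pi,j}^*\xi\|^2\le u(\xi)^2\qquad(\xi\in\EE_\pi).
\end{equation}

\begin{Lemma}\label{onestep}
For every homogeneous $\xi$,
\[
m(\xi)\le Ku(\xi)+Kc^2\sum_lm(V_l^*\xi).
\]
\end{Lemma}

\begin{proof}
Let $\xi\in\EE_\pi$. By Lemma~\ref{system}(ii) and the definition of $h$,
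\[
\sum_l\Phi_{1-\pi,l}^*M_{1-\pi,l}\xi=-c'^2g\sum_lV_lV_l^*\xi+O\Big(\delta\hp(\xi)+2c^2\sum_lh(V_l^*\xi)\Big).
\]
Insert this into \eqref{schur}, and use $\sum_lV_lV_l^*=I$ and $\sigma-c'^2g=1/g$. We obtain
\[
\|(\Gamma_{\pi,j}^{-1}-g^{-1})\xi\|\le Kp(\xi)+\delta\hp(\xi)+2c^2\sum_lh(V_l^*\xi).
\]
Now $\Gamma_{\pi,j}-g=-g\Gamma_{\pi,j}(\Gamma_{\pi,j}^{-1}-g^{-1})$, and
\[
\Phi_{\pi,j}^*\xi+c'gV_j\xi=-M_{\pi,j}^*(\Gamma_{\pi,j}-g)\xi-g(M_{\pi,j}^*\xi-c'V_j\xi).
\]
Thus $h(\xi)\le Kp(\xi)+\delta\hp(\xi)+Kc^2\sum_lh(V_l^*\xi)$. Lemmas~\ref{system}(iii) and~\ref{gram} give $p(\xi)\le2u(\xi)+\delta\hp(\xi)$. Altogether,
\begin{equation}\label{star}
m(\xi)\le Ku(\xi)+Kc^2\sum_lm(V_l^*\xi)+\delta\hp(\xi).
\end{equation}

It remains to remove the last term. By \eqref{split} and the definition of $h$, we have $u(V_j\xi)\le K_dm(\xi)$. The relations between the $V_l$ give
\[
\hp(V_j\xi)\le2m(V_j\xi)+m(\xi)+\sum_lm(V_lV_j\xi).
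\]
So \eqref{star}, applied to $V_j\xi$, yields
\begin{equation}\label{child}
m(V_j\xi)\le K_dm(\xi)+\delta\max_lm(V_lV_j\xi).
\end{equation}
Fix the constant $K_d\ge1$ in \eqref{child} and put $\rho:=1/(4K_d)$. Let $q_k$ be the maximum of $m(V_{j_k}\cdots V_{j_1}\xi)$ over all words of length $k$. The sequence $(q_k)$ is bounded, so $q:=\sup_k\rho^kq_k$ is finite. For $k\ge1$, \eqref{child} gives
\[
\rho^kq_k\le(\tfrac14+\delta/\rho)\,q\le q/2 .
\]
Hence $q=q_0$, and $m(V_j\xi)\le2K_dm(\xi)$ for every homogeneous $\xi$. It follows that
\[
\hp(\xi)\le K_d\Big(m(\xi)+\sum_lm(V_l^*\xi)\Big).
\]
For small $\theta$, the last term of \eqref{star} is therefore absorbed by the left-hand side and by the second term.
\end{proof}

The last lemma is the only place where $t\ne0$ is used.

\begin{Lemma}\label{lower}
There is an absolute constant $\tau>0$ such that $u(\xi)\ge\tau\|\xi\|$ for every homogeneous $\xi$.
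\end{Lemma}

\begin{proof}
Suppose that $\xi_0$ is a homogeneous unit vector with $u(\xi_0)<\tau$, where $\tau$ is specified below. Given $\xi_k\in\EE_\pi$, use \eqref{split} to choose a letter $j_k$ with
\[
\|G_\pi^{1/2}\Phi_{\pi,j_k}^*\xi_k\|\le u(\xi_k)/\sqrt d .
\]
Then set
\[
\xi_{k+1}:=-(c'g)^{-1}P_\pi\Phi_{\pi,j_k}^*\xi_k\in\EE_{1-\pi}.
\]
Write $u_k=u(\xi_k)$ and $m_k=m(\xi_k)$. By the definition of $h$,
\begin{equation}\label{error}
\|\xi_{k+1}-V_{j_k}\xi_k\|\le m_k,\qquad\|P_\pi^\perp\Phi_{\pi,j_k}^*\xi_k\|\le c\,m_k .
\end{equation}
Since $c'g\sqrt d\ge7$ and $\|G_\pi^{1/2}P_\pi^\perp\|\le\delta$, we get
\[
u_{k+1}\le\tfrac17u_k+\delta m_k .
\]
For homogeneous $\zeta$ we have $\sum_l\|V_l^*\zeta\|\le\sqrt d\,\|\zeta\|$. So \eqref{error} gives $\sum_lm(V_l^*\xi_{k+1})\le K\sqrt d\,m_k$. As $c^2\sqrt d=16/\sqrt d$, Lemma~\ref{onestep} provides an absolute constant $K_1$ such that
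\[
m_{k+1}\le K_1\big(u_{k+1}+d^{-1/2}m_k\big),\qquad m_0\le K_1\big(\tau+d^{-1/2}\big).
\]
Put $\mu_k:=u_k+m_k/K_1$. For large $d$ and small $\theta$,
\[
\mu_{k+1}\le\tfrac27u_k+(2\delta+d^{-1/2})m_k\le\tfrac12\mu_k .
\]
Therefore
\begin{equation}\label{decay}
u_k\le2^{-k}\mu_0,\qquad\sum_km_k\le K(\tau+d^{-1/2}).
\end{equation}

Let $\zeta_k:=V_{j_{k-1}}\cdots V_{j_0}\xi_0$. By \eqref{error} and \eqref{decay}, $\|\xi_k-\zeta_k\|\le K(\tau+d^{-1/2})$. Consider the infinitely many $k$ for which $\xi_k\in\EE_1$. For these, \eqref{schur} and Lemma~\ref{system}(ii) give
\[
\|(\Gamma_\emptyset^{-1}-\tfrac12)\xi_k\|\le Km_k+Kc\|\xi_k\| .
\]
If $\tau$ is a sufficiently small absolute constant and $d$ is large, it follows that $\|\Gamma_\emptyset\xi_k-2\zeta_k\|\le1/2$.

Choose $r_0$ such that the restriction of $\xi_0$ to $\{|v|\le r_0\}$ has norm at least $3/4$. The restriction of $\zeta_k$ to $\{|v|\le r_0+k\}$ then has norm at least $3/4$. Hence the restriction of $\Gamma_\emptyset\xi_k$ to the vertices of color $1$ in that ball has norm at least $1$. Since $G\ge S$,
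\[
u_k\ge|t|\,\|b\,\Gamma_\emptyset\xi_k\|\ge|t|\,(3/4)^{r_0+k}.
\]
For large $k$, this contradicts \eqref{decay}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}\label{sec:proof}

Assume that \eqref{eq} has a solution for some $0<|t|\le1/2$, and keep the notation above. We show $(i)$ that the powers of $\TT$ are uniformly bounded, and $(ii)$ that $G$ is compact. The theorem is deduced in $(iii)$.

\medskip
\noindent$(i)$ [Boundedness of the powers of $\TT$.]
By Lemmas~\ref{gram} and~\ref{lower}, every $x\in\HH\oplus\HH$ satisfies
\[
\tau\|Px\|\le\|G^{1/2}Px\|\le\|G^{1/2}x\|+\delta\|x\| .
\]
Thus $P\le2\tau^{-2}(G+\delta^2)$. Together with \eqref{Tbounds}, this gives $\TT(I)\le K_2G+\frac12$ for an absolute constant $K_2$. Since $\TT(G)\le G$, induction yields
\[
\TT^\ell(I)\le2(1-2^{-\ell})K_2G+2^{-\ell}.
\]
Consequently $\|\TT^\ell(A)\|\le K\|A\|$ for all $A\ge0$ and all $\ell$.

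\medskip
\noindent$(ii)$ [Compactness of $G$.]
Write $S=\sum_{r\ge0}S_r$, where $S_r\ge0$ is obtained by restricting $b$ to the sphere $\{|v|=r\}$. Then $\|S_r\|\le4(3/4)^{2r}$, and $S_r$ has rank at most $(d+1)^r$. By $(i)$ and \eqref{Tbounds},
\[
\sum_{\ell\ge0}\|\TT^\ell(S_r)\|
\le\|S_r\|\sum_{\ell\ge0}\min\big\{K,\,4^{-\ell}(d+1)^r\big\}
\le K_d(1+r)(3/4)^{2r}.
\]
The right-hand side is summable in $r$, and each $\TT^\ell(S_r)$ has finite rank. So $\sum_\ell\TT^\ell(S)$ is compact. Since $\sum_\ell\TT^\ell(S')$ is trace class, $G$ is compact.

\medskip
\noindent$(iii)$ [Conclusion.]
Lemma~\ref{lower} states that $PGP\ge\tau^2P$. As $P$ has infinite rank, this contradicts $(ii)$. Hence \eqref{eq} has no solution.

For $n\ge n_0$, replace $a_0=I$ by $n-n_0+1$ copies of $I/(n-n_0+1)$. This changes neither side of \eqref{eq}. Relabel the resulting operators as $a_1,\dots,a_n$. By Lemma~\ref{reduce}, the operators
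\begin{equation}\label{path}
A_i(t):=w_i^{-2}Q_t^{-1/2}a_i^2Q_t^{-1/2},\qquad i=1,\dots,n,
\end{equation}
have no Wasserstein mean when $0<|t|\le1/2$. \qed

\section{Stability and instability of solvability}\label{sec:stab}

\subsection{A perturbation result for Wasserstein means}

Fix $n$ and the weights. Denote by $\mathcal W\subset\PP^n$ the set of tuples that have a Wasserstein mean.

\begin{Theorem}\label{stab}
\begin{enumerate}[(i)]
\item Let $X_0$ be a Wasserstein mean of $(A_1,\dots,A_n)\in\PP^n$. If $A_i'\in\PP$ and $A_i'-A_i\in\Sch_2$ for all $i$, then $(A_1',\dots,A_n')$ has exactly one Wasserstein mean in $X_0+\Sch_2$.
\item Let $n\ge n_0$. There are $q<\infty$ and a path $(A_i(t))_{i\le n}$ in $\PP^n$, defined for $|t|\le1/2$, such that $\|A_i(t)-A_i(0)\|_{\Sch_q}\to0$ as $t\to0$ and the path lies in $\mathcal W$ only at $t=0$.
\item For $n\ge n_0$, the set $\mathcal W$ is neither open nor closed in the norm topology of $\PP^n$.
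\end{enumerate}
\end{Theorem}

The following remarks concern the scope of Theorem~\ref{main}. They use the fact that, if $\kappa\le A_i\le\kappa'$ for all $i$, operator monotonicity of the square root gives
\begin{equation}\label{order}
\kappa^{1/2}X^{1/2}\le X\le\kappa'^{1/2}X^{1/2}
\end{equation}
for every bounded positive solution $X$ of \eqref{mean}.

\begin{itemize}
\item[(a)] [Injective solutions] Equation \eqref{mean} always has the solution $X=0$. By \eqref{order}, however, the spectrum of any positive solution lies in $\{0\}\cup[\kappa,\kappa']$, so injective solutions are invertible. Our examples therefore have no bounded, positive, injective solution.

\item[(b)] [Finite-dimensional approximation] Take a tuple outside $\mathcal W$ and finite-rank projections increasing to $I$. The compressed tuples have Wasserstein means, by the matrix theorem. These means, extended by zero, have no strongly convergent subsequence. Indeed, products and square roots are strongly continuous on bounded sets, so by \eqref{order} a strong limit would be a solution of \eqref{mean} in $\PP$.

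\item[(c)] [The exponent $q$] By part $(i)$, the exponent in part $(ii)$ must exceed $2$. Our proof gives a large $q$, and we do not know whether every $q>2$ can occur.
\end{itemize}

\subsection{Proof of Theorem~\ref{stab}}

$(i)$ Put $A_i^s:=(1-s)A_i+sA_i'$ for $s\in[0,1]$, and choose $0<\kappa\le\kappa'$ with $\kappa\le A_i^s\le\kappa'$ for all $i$ and $s$. The operator $T(A^{1/2},X)$ is the geometric mean of $A$ and $X^{-1}$. The integral representation of that mean (Kubo and Ando, 1980) gives
\[
\Psi(s,X):=\sum_iw_iT\big((A_i^s)^{1/2},X\big)=\sum_iw_i\int_0^1R_i(X)\,d\nu(r).
\]
Here $R_i(X):=(r(A_i^s)^{-1}+(1-r)X)^{-1}$, and $\nu$ is the arcsine law on $(0,1)$. By the resolvent identity, $\Psi(s,X')-\Psi(s,X)=-\mathcal D_{s,X,X'}(X'-X)$, where
\[
\mathcal D_{s,X,X'}(Z):=\sum_iw_i\int_0^1(1-r)\,R_i(X')\,Z\,R_i(X)\,d\nu(r).
\]
Left and right multiplications by elements of $\PP$ are commuting positive invertible operators on $\Sch_2$. So $\mathcal D_{s,X,X'}$ is positive and invertible on $\Sch_2$, uniformly for $X,X'$ in an order interval of $\PP$. This proves uniqueness in $X_0+\Sch_2$.

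For existence, observe that
\[
\partial_s\Psi(s,X)=\sum_iw_i\int_0^1r\,R_i(X)(A_i^s)^{-1}(A_i'-A_i)(A_i^s)^{-1}R_i(X)\,d\nu(r)\in\Sch_2 .
\]
Consider the differential equation
\[
\dot X=\mathcal D_{s,X,X}^{-1}\big(\partial_s\Psi(s,X)\big),\qquad X(0)=X_0,
\]
in $\PP\cap(X_0+\Sch_2)$. Its right-hand side is locally Lipschitz for the $\Sch_2$ norm, and it is bounded in that norm on $\{\kappa\le X\le\kappa'\}$. Along a solution we have $\Psi(s,X(s))=I$, so $\kappa\le X(s)\le\kappa'$ by \eqref{order}. The solution therefore extends to $s=1$, and $X(1)$ is the required mean.

\medskip
$(ii)$ Take the path \eqref{path}. At $t=0$, equation \eqref{eq} has the solution $X=I$, so the tuple lies in $\mathcal W$ by Lemma~\ref{reduce}. For $t\ne0$ it does not, by Section~\ref{sec:proof}. Choose $q$ with $(d+1)(3/4)^q<1$; then $B\in\Sch_q$. For $Q,Q'\ge1/2$, the integral representation of the inverse square root and the resolvent identity give
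\begin{equation}\label{lip}
\|Q^{-1/2}-Q'^{-1/2}\|_{\Sch_q}\le K\|Q-Q'\|_{\Sch_q}.
\end{equation}
The claimed convergence follows.

\medskip
$(iii)$ By $(ii)$, $\mathcal W$ is not open. Now fix $t\ne0$, and let $B_k$ be the finite-rank operator obtained from $B$ by keeping only the terms with $|v|\le k$. Form the tuple \eqref{path} with $B_k$ in place of $B$. By \eqref{lip} with exponent $2$, it is a Hilbert--Schmidt perturbation of $(A_i(0))_{i\le n}$, so it belongs to $\mathcal W$ by $(i)$. As $k\to\infty$, these tuples converge in norm to $(A_i(t))_{i\le n}\notin\mathcal W$. Hence $\mathcal W$ is not closed. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abou-Chacra, R., Thouless, D. J. and Anderson, P. W. (1973). A selfconsistent theory of localization. \emph{J. Phys. C} 6, 1734--1752.
\item Agueh, M. and Carlier, G. (2011). Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43, 904--924.
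\item \'Alvarez-Esteban, P. C., del Barrio, E., Cuesta-Albertos, J. A. and Matr\'an, C. (2016). A fixed-point approach to barycenters in Wasserstein space. \emph{J. Math. Anal. Appl.} 441, 744--762.
\item Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.
\item Bhatia, R., Jain, T. and Lim, Y. (2019). On the Bures--Wasserstein distance between positive definite matrices. \emph{Expo. Math.} 37, 165--191.
\item Cuntz, J. (1977). Simple $C^*$-algebras generated by isometries. \emph{Comm. Math. Phys.} 57, 173--185.
\item Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.
\item Hwang, J. and Kim, S. (2019). Bounds for the Wasserstein mean with applications to the Lie--Trotter mean. \emph{J. Math. Anal. Appl.} 475, 1744--1753. arXiv:1804.04323.
\item Kakutani, S. (1943). Topological properties of the unit sphere of a Hilbert space. \emph{Proc. Imp. Acad. Tokyo} 19, 269--271.
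\item Kim, S., Mer, V. N. and P\'alfia, M. (2026). On the Wasserstein barycenter of positive definite operators. arXiv:2607.29142.
\item Knott, M. and Smith, C. S. (1994). On a generalization of cyclic monotonicity and distances among random vectors. \emph{Linear Algebra Appl.} 199, 363--371.
\item Kubo, F. and Ando, T. (1980). Means of positive linear operators. \emph{Math. Ann.} 246, 205--224.
\item Lawson, J. and Lim, Y. (2014). Karcher means and Karcher equations of positive definite operators. \emph{Trans. Amer. Math. Soc. Ser. B} 1, 1--22.
\item Masarotto, V., Panaretos, V. M. and Zemel, Y. (2019). Procrustes metrics on covariance operators and optimal transportation of Gaussian processes. \emph{Sankhy\=a A} 81, 172--213.
\item Pisier, G. (2003). \emph{Introduction to Operator Space Theory}. Cambridge University Press.
\item R\"uschendorf, L. and Uckelmann, L. (2002). On the $n$-coupling problem. \emph{J. Multivariate Anal.} 81, 242--258.
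\item Zemel, Y. (2023). Non-injectivity of Bures--Wasserstein barycentres in infinite dimensions. arXiv:2311.09385.
\end{list}}

\end{document}
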